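\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\hh}{\mathsf h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE Global Solutions of a Hyperbolic System\\[4pt] in a One-Dimensional Network}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
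We consider a quasilinear hyperbolic system that describes blood flow in a network of vessels, with pressure, flow or windkessel conditions at the external ends. Ruan, Clark, Zhao and Curcio showed that it has a classical solution for a short time. We give a criterion under which the solution exists for all time, is exponentially stable, and tends to a periodic solution when the data are periodic. The data may have large amplitude if they vary slowly. We verify the criterion near rest on every connected network with a pressure or windkessel end, for large pressure differences when the viscosity is large, and for a class of fast flows. Loops are allowed in the first two cases, and the ends need not absorb any energy. We also prove that the characteristic finite-difference scheme converges uniformly on the infinite time interval.

\section{Introduction}

This paper concerns the long time behavior of a first-order quasilinear system on a finite network of $n$ vessels, each parameterized by $x\in[0,1]$. The motivating case is the model of arterial flow
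\begin{equation}\label{blood}
\frac{\partial A_i}{\partial t}+\frac{\partial Q_i}{\partial x}=0,\qquad
\frac{\partial Q_i}{\partial t}+\frac{\partial}{\partial x}\Big(\frac{Q_i^2}{A_i}\Big)
+\frac{A_i}{\rho_i}\frac{\partial P_i}{\partial x}=-\frac{8\pi\mu_iQ_i}{\rho_iA_i},
\end{equation}
in which $P_i$ is the pressure, $Q_i$ the flow rate, $A_i=A_i(x,P_i)$ the cross-sectional area, and $\rho_i,\mu_i>0$ are constants. We use the boundary conditions of Ruan, Clark, Zhao and Curcio \cite{R02}. At a junction, all the vessels have the same pressure and the total inflow equals the total outflow. At a source ($x=0$) or a terminal ($x=1$) one prescribes $P_i=P_i^B(t)$ or $Q_i=Q_i^B(t)$. A terminal may instead carry the windkessel condition
\begin{equation}\label{wind}
\partial_t(P_i-\eta_iQ_i)+\delta_iP_i-\varepsilon_iQ_i=W_i^B(t),\qquad \eta_i,\delta_i,\varepsilon_i>0 .
\end{equation}
We call these pressure, flow and windkessel ends.

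As in \cite{R02}, we treat (\ref{blood}) as a special case of
\begin{equation}\label{gen}
(U_i)_t+B_i(U_i)_x=F_i,\qquad U_i=\begin{pmatrix}P_i\\Q_i\end{pmatrix},\quad
B_i=\begin{pmatrix}0&a_i\\b_i&2c_i\end{pmatrix}.
\end{equation}
We assume that $B_i$ and $F_i$ are smooth functions of $(x,U_i)$ in an open set where $a_i>0$ and $b_i>0$. All states considered below take values in this set, which we call the subcritical region. Let $U=(U_i)$, $B=\operatorname{diag}(B_i)$, $J=B^{-1}$ and $G=B^{-1}F$. At each of the $d$ windkessel ends, introduce the unknown $z_i=P_i-\eta_iQ_i$, and put $X=(U,z)$. The problem becomes
\begin{equation}\label{main}
J(x,U)U_t+U_x=G(x,U),\qquad \cB X=\beta_1(t),\qquad z'=\cC X+\beta_2(t),\qquad X(0)=X^I .
\end{equation}
Here $\cB X\in\R^{2n}$ and $\cC X\in\R^d$ are fixed linear functions of $z$ and the end values of $U$. The vector $\beta_1$ consists of the $P_i^B$, the $Q_i^B$ and zeros, and $\beta_2=(W_i^B)$. We write $\beta=(\beta_1,\beta_2)$.

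The main theorem of \cite{R02} (Theorem 3.1; see also \cite{R03}) gives a unique solution for a short time, and Theorem 4.1 of that paper gives the convergence of a difference scheme for a short time. Some restriction is needed for a global result, because shocks can form \cite{CK}. The closest earlier work is \cite{R07}, where global solutions on networks are obtained for small data under dissipative boundary conditions. Its authors point out that those conditions do not appear to hold for the original ones. Global solutions for one vessel are found in \cite{AFF,PP}. For linear damped waves on arbitrary networks, exponential stability and uniformly stable discretizations are due to Egger and Kugler \cite{EK}.

There is also a general theory of $H^2$ stability for quasilinear systems on an interval. It uses a contraction property of the boundary conditions when there is no source term \cite{CBA}, and otherwise a weighted energy that decreases strictly \cite[Theorem 6.6]{BC}. Small periodic solutions are constructed under hypotheses of these kinds in \cite{FQY,KT}. For (\ref{blood}), such an energy can fail to exist even on one vessel at rest (see the remark after Corollary \ref{rest}).

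We replace the strictly decreasing energy by two conditions on a steady state. The linearized problem must have no eigenvalue in the closed right half plane, and waves of high frequency must be damped. Our main result, Theorem \ref{global}, gives a global and exponentially stable solution whenever the data move slowly near a compact family of such states. The family may be large and its members need not be constant in $x$. The first condition is also necessary for the conclusion. For (\ref{blood}) we obtain global solutions with the original boundary conditions, on networks with any number of loops and with arbitrary tapered vessels. To our knowledge this was not known even for small data.

The proof rests on a Lyapunov functional equal to a weighted energy plus a nonlocal term that gains one derivative. The gain lets the same functional control both the quasilinear system and the difference scheme. Correcting an energy by a term of lower order goes back to Kawashima and Shizuta \cite{SK}. Faye and Rodrigues \cite{FR} combine this idea with a spectral assumption to prove the stability of piecewise constant shocks. Following a path of steady states slowly is a device used in control theory \cite{CT}.

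The paper has two parts. In the first, Section 2 constructs the functional, Section 3 proves the main theorem, and Section 4 applies it to (\ref{blood}). The second part, Section 5, gives an error estimate for the scheme that is uniform in time. A short discussion ends the paper.

\section{The linear system}

Let $\cH_k=H^k((0,1);\R^{2n})\times\R^d$, with norm $\|\cdot\|_k$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\cH_0$ or $L^2(0,1)$. For $X=(w,z)$ with $w=(p_i,q_i)$, let $\gamma w\in\R^{4n}$ be the vector of end values. Integrals without limits are over $0<x<1$, and $[\phi]=\phi(1)-\phi(0)$. The letters $C,c,\theta$ denote positive constants that may change from line to line.

The matrix $B_i$ has eigenvalues $\lambda_i^L<0<\lambda_i^R$, with left eigenvectors $l_i^L=(-\lambda_i^R,a_i)$ and $l_i^R=(-\lambda_i^L,a_i)$. Put $r_i=l_i^Rw_i$ and $s_i=l_i^Lw_i$. The values $r_i(1),s_i(0)$ are \emph{outgoing}, and $r_i(0),s_i(1)$ are \emph{incoming}. If the outgoing values vanish, then at every end the flow into the vessel is a positive multiple of the pressure. If also $z=0$ and $\cB X=0$, each of the boundary conditions forces $p_i=q_i=0$. Hence $z$, $\cB X$ and the outgoing values can be prescribed freely, they determine $\gamma w$, and
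\begin{equation}\label{lop}
|\gamma w|\le C\Big(\sum_i\big(|r_i(1)|+|s_i(0)|\big)+|z|+|\cB X|\Big).
\end{equation}

By \emph{weights} we mean smooth positive functions $\omega_i^R,\omega_i^L$ on $[0,1]$. They define a symmetric matrix $S=S(x,U)$ through
\[
w^TSw=\sum_i(\omega_i^Rr_i^2-\omega_i^Ls_i^2).
\]
The matrices $SJ$ and $SB$ are symmetric and positive definite.

Let $U(x,t)$ be a given Lipschitz function, let $J=J(x,U)$, and let $M(x,t)$ be a bounded matrix. We study
\begin{equation}\label{lin}
(Jw)_t+w_x=Mw+f,\qquad \cB X=\beta_1,\qquad z'=\cC X+\beta_2 .
\end{equation}
A \emph{weak solution} has $X\in C([0,T];\cH_0)$ and $w\in C([0,1];L^2(0,T))$, and satisfies (\ref{lin}) in the sense of distributions. Put
\[
\tn w=\operatorname*{ess\,sup}_t\|w(\cdot,t)\|+\operatorname*{ess\,sup}_x\|w(x,\cdot)\|_{L^2(0,T)} .
\]
The first lemma is standard. We include the argument because of the form of the boundary conditions.

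\begin{lemma}\label{wp}
For $X(0)\in\cH_0$ and square integrable $f,\beta$, problem (\ref{lin}) has a unique weak solution. For any weights,
\begin{equation}\label{energy}
\frac d{dt}\int w^TSJw+[w^TSw]=\int w^T\big(S_x+2SM+(SJ)_t-2SJ_t\big)w+2\int w^TSf ,
\end{equation}
where the derivatives of $S$ and $J$ are total derivatives. For $T\le1$,
\begin{equation}\label{est}
\tn w+\sup|z|\le C\big(\|X(0)\|+\|f\|_{L^2((0,1)\times(0,T))}+\|\beta\|_{L^2(0,T)}\big).
\end{equation}
The constant depends only on bounds for $M$, $U_x$, $U_t$ and on a compact subcritical set containing the graph of $U$.

Suppose that the equation is $Jw_t+w_x=f$, that $f_t$ and $\beta'$ are square integrable, and that $X(0)\in\cH_1$ with $\cB X(0)=\beta_1(0)$. Then $X\in C([0,T];\cH_1)\cap C^1([0,T];\cH_0)$, and $X_t$ is a weak solution of (\ref{lin}) with $M=0$ and data $f_t,\beta'$.
\end{lemma}

\paragraph{Proof.}
In the variables $r_i,s_i$ the system consists of scalar transport equations with Lipschitz speeds, coupled through bounded terms of order zero. The characteristics of such an equation define a bi-Lipschitz change of variables. Integration along them gives its unique weak solution for $L^2$ initial, inflow and source data. It also gives the two continuity properties and the balance law for the square of the solution.

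Take a time interval of length $T_1$ less than the crossing time, and regard $z$ and the terms of order zero as known. The outgoing values are then determined without the inflow data, the incoming values follow from (\ref{lop}), and a new $z$ is found by integration. The resulting map has Lipschitz constant $O(T_1^{1/2})$ in $C([0,T_1];\cH_0)$. This proves existence and uniqueness. The balance laws for $r_i^2$ and $s_i^2$ give (\ref{energy}).

Choose $\omega_i^R=1+\Lambda x$ and $\omega_i^L=1+\Lambda(1-x)$ with $\Lambda$ large. By (\ref{lop}),
$[w^TSw]\ge|\gamma w|^2-C(|z|^2+|\beta_1|^2)$. Gronwall's inequality then bounds $\sup\|X\|$ and $\|\gamma w\|_{L^2(0,T)}$. Integrating the balance laws over $(0,x)\times(0,T)$ completes (\ref{est}).

For the last assertion, solve the problem stated for $X_t$, with initial value computed from the equations at $t=0$, and integrate the solution in time. The result solves the original problem, and $w_x=f-Jw_t$ is continuous in $L^2$. \eop

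A \emph{steady state} is a pair $\bar X=(\bar U,\bar z)$ with $\bar U_x=G(x,\bar U)$. It solves (\ref{main}) with the constant data $\bar\beta=(\cB\bar X,-\cC\bar X)$. Let $J_0$, $S_0$ and $M_0$ be the values of $J$, $S$ and $\partial G/\partial U$ at $\bar U$. Define
\[
\cJ X=(J_0w,z),\qquad \cS X=(M_0w-w_x,\ \cC X),\qquad N=S_0'+S_0M_0+M_0^TS_0 .
\]
The linearized problem is $X_t=LX$, where $L=\cJ^{-1}\cS$ has the domain $D=\{X\in\cH_1:\cB X=0\}$. We also put
\begin{equation}\label{Q}
\cQ(X)=2\int w^TS_0(M_0w-w_x)=\int w^TNw-[w^TS_0w].
\end{equation}
The two conditions on $\bar X$ are the following.

\begin{itemize}
\item[(H1)] $L$ has no eigenvalue with $\re\lambda\ge0$.
\item[(H2)] For some weights, the coefficients of all $r_i^2$ and $s_i^2$ in the form $w^TNw$ are negative on $[0,1]$, and $[w^TS_0w]\ge0$ whenever $z=0$ and $\cB X=0$.
\end{itemize}

\paragraph{\emph{Remark:}}
Nothing is assumed about the coefficients of $r_is_i$. If the coupling between $r_i$ and $s_i$ is dropped, one passage through the vessels followed by reflection at the ends is described by a $2n\times2n$ matrix $\mathcal G$. Integrating the inequalities for the weights shows that (H2) holds exactly when $\|\Delta\mathcal G\Delta^{-1}\|<1$ for some positive diagonal $\Delta$. This is the condition of \cite{CBA}, with the attenuation inside the vessels included in $\mathcal G$.

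\begin{theorem}\label{lyap}
Suppose that $\bar X$ satisfies (H1) and (H2). Then there are weights and a bounded operator $K:\cH_0\to\cH_1$, symmetric in $\cH_0$, such that
\begin{align}
\int w^TS_0J_0w+\langle K\cJ X,\cJ X\rangle&\ge\theta\|X\|^2, &&X\in\cH_0,\label{pos}\\
\cQ(X)+2\langle\cS X,K\cJ X\rangle&\le-\theta\big(\|X\|^2+|\gamma w|^2\big)+C|\cB X|^2, &&X\in\cH_1.\label{neg}
\end{align}
\end{theorem}

\paragraph{Proof.}
Multiply the weights $\omega_i^R$ and $\omega_i^L$ of (H2) by $1+\epsilon(2x-1)$ and $1-\epsilon(2x-1)$, respectively. For small $\epsilon>0$ the coefficients of $r_i^2,s_i^2$ remain negative, while $[w^TS_0w]$ gains a positive definite form in $\gamma w$. Thus
\begin{equation}\label{bdry}
[w^TS_0w]\ge\theta|\gamma w|^2-C\big(|z|^2+|\cB X|^2\big).
\end{equation}

We first remove the products $r_is_i$. Since $1/\lambda_i^R-1/\lambda_i^L>0$, we can choose smooth functions $\phi_i$ such that the coefficient of $r_is_i$ in $w^TNw$ is $-\phi_i(1/\lambda_i^R-1/\lambda_i^L)$. For $Y=(y,\xi)\in\cH_0$ let
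\[
\hat r_i(x)=\int_0^xl_i^Ry_i,\qquad \hat s_i(x)=\int_x^1\phi_il_i^Ly_i .
\]
Let $K_0Y$ have components $\frac12\big(\phi_i\hat r_il_i^L+\hat s_il_i^R\big)^T$ and last component zero. The operator $K_0$ is bounded from $\cH_0$ to $\cH_1$, and it is symmetric by Fubini's theorem. Take $Y=\cJ X$, so that $l_i^Ry_i=r_i/\lambda_i^R$ and $l_i^Ly_i=s_i/\lambda_i^L$, and put
\[
|X|_*=|z|+\sum_i\big(\max|\hat r_i|+\max|\hat s_i|\big).
\]
An integration by parts gives
\begin{align*}
2\langle\cS X,K_0\cJ X\rangle&=-\sum_i\int\big(\phi_i\hat r_i(s_i)_x+\hat s_i(r_i)_x\big)+O(|X|_*\|w\|)\\
&=\sum_i\int\phi_i\Big(\frac1{\lambda_i^R}-\frac1{\lambda_i^L}\Big)r_is_i+O\big(|X|_*(\|w\|+|\gamma w|)\big).
\end{align*}
Let $\cV_0(X)=\int w^TS_0J_0w+\langle K_0\cJ X,\cJ X\rangle$. Using (\ref{bdry}), we obtain
\begin{equation}\label{damp}
\begin{aligned}
\cV_0(X)&\ge\theta\|X\|^2-C|X|_*^2,\\
\cQ(X)+2\langle\cS X,K_0\cJ X\rangle&\le-\theta\big(\|X\|^2+|\gamma w|^2\big)+C|X|_*^2+C|\cB X|^2 .
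\end{aligned}
\end{equation}
The seminorm $|\cdot|_*$ tends to zero along weakly null sequences in $\cH_0$. Hence, for every continuous norm $\mathfrak p$ on $\cH_0$ and every $\epsilon>0$,
\begin{equation}\label{ehr}
|X|_*\le\epsilon\|X\|+C_\epsilon\mathfrak p(X).
\end{equation}
Indeed, otherwise there would be unit vectors with $|X|_*\ge\epsilon$ and $\mathfrak p(X)\to0$, and these converge weakly to zero. So $|X|_*$ can be replaced in (\ref{damp}) by any such norm.

We next show that $L$ generates an exponentially stable semigroup. Variation of constants reduces $(\lambda-L)X=Z$ to a square linear system whose matrix is entire in $\lambda$. Therefore the spectrum of $L$ consists of eigenvalues, and by (H1) it does not meet $\re\lambda\ge0$. By (\ref{Q}) and (\ref{bdry}), $L-C$ is dissipative for the norm whose square is $\int w^TS_0J_0w+|z|^2$. Since $D$ is dense, the Lumer--Phillips theorem shows that $L$ is a generator.

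Let $(\lambda-L)X=Z$ with $\re\lambda\ge0$. For real $X\in D$, the left side of the second inequality in (\ref{damp}) is the derivative of $\cV_0$ at $X$ in the direction $LX$. Apply both inequalities to the real and imaginary parts of $X$, with $\|L^{-1}X\|$ in place of $|X|_*$. This gives
\[
\theta\|X\|^2\le C(1+\re\lambda)\|L^{-1}X\|^2+C\|X\|\|Z\| .
\]
Because $\lambda L^{-1}X=X+L^{-1}Z$, it follows that $\|X\|\le C\|Z\|$ for large $|\lambda|$. For the remaining $\lambda$ the same bound holds by continuity of the resolvent. The Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} states that a strongly continuous semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is bounded on $\re\lambda>0$. Hence
\[
\mathcal P=\int_0^\infty (e^{tL})^*e^{tL}\,dt
\]
is bounded, symmetric and strictly positive, and $2\langle\mathcal PY,LY\rangle=-\|Y\|^2$ for $Y\in D$.

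Finally, let $\cS^{-1}:\cH_0\to D$ be the inverse of $\cS|_D$, and put $K_1=(\cS^{-1})^*\mathcal P\cS^{-1}$. By variation of constants, $\cS^{-1}$ is a Volterra operator with a smooth kernel plus an operator of finite rank with a smooth kernel. So its adjoint, and hence $K_1$, is bounded from $\cH_0$ to $\cH_1$. With $Y=\cS^{-1}\cJ X=L^{-1}X$, the quantity $\langle K_1\cJ X,\cJ X\rangle=\langle\mathcal PY,Y\rangle$ is the square of a continuous norm of $X$.

Any $X\in\cH_1$ differs from an element of $D$ by $O(|\cB X|)$ in $\cH_1$. Thus $\cS^{-1}\cS X=LY+O(|\cB X|)$, and
\[
2\langle\cS X,K_1\cJ X\rangle=2\langle\cS^{-1}\cS X,\mathcal PY\rangle\le-\tfrac12\|L^{-1}X\|^2+C|\cB X|^2 .
\]
By (\ref{damp}) and (\ref{ehr}), the operator $K=K_0+\Lambda K_1$ has the required properties when $\Lambda$ is large. \eop

Integration by parts gives, for $\Psi=(\psi,\xi)\in\cH_1$,
\begin{equation}\label{dual}
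\langle\cS X,\Psi\rangle=\int(M_0w\cdot\psi+w\cdot\psi_x)-[w\cdot\psi]+\cC X\cdot\xi
=O\big((\|X\|+|\gamma w|)\|\Psi\|_1\big).
\end{equation}
We use this formula and the last expression in (\ref{Q}) as definitions when $w$ is only in $L^2$ and $\gamma w$ is an arbitrary vector. Smooth functions with prescribed end values are dense in $L^2$, so (\ref{neg}) remains true in that case. This lets us apply the functional to weak solutions with perturbed coefficients.

\begin{theorem}\label{robust}
Let $\Gamma\subset\cH_2$ be a compact set of steady states satisfying (H1) and (H2). There are $\epsilon,\theta,C>0$ with the following property. Let $\bar X(t)$ be a path in $\Gamma$ with Lipschitz constant at most $\epsilon$ in $\cH_2$. Suppose that on $[0,1]\times[0,T]$
\begin{equation}\label{close}
|U-\bar U|+|U_x-\bar U_x|+|U_t|+|M-M_0|\le\epsilon,
\end{equation}
where $\bar U$ and $M_0$ belong to $\bar X(t)$. Then every weak solution of (\ref{lin}) satisfies
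\begin{equation}\label{decay}
\|X(t)\|\le Ce^{-\theta t}\|X(0)\|+C\sup_{[0,t]}\big(\|f\|+|\beta|\big),\qquad 0\le t\le T .
\end{equation}
\end{theorem}

\paragraph{Proof.}
Suppose first that the path is constant. Let $Y=(Jw,z)$ and
\[
\cV=\int w^TSJw+\langle KY,Y\rangle .
\]
Since $Y=\cJ X+O(\epsilon\|X\|)$, (\ref{pos}) shows that $\cV$ is comparable to $\|X\|^2$. In the dual of $\cH_1$ we have $Y'=\cS X+((M-M_0)w+f,\beta_2)$. As $K$ maps $\cH_0$ into $\cH_1$, mollification in $t$ justifies $\langle KY,Y\rangle'=2\langle Y',KY\rangle$. From (\ref{energy}) and (\ref{dual}),
\[
\cV'\le\cQ(X)+2\langle\cS X,K\cJ X\rangle+C\epsilon\big(\|X\|^2+|\gamma w|^2\big)+C\big(\|f\|+|\beta|\big)\|X\| .
\]
For small $\epsilon$, (\ref{neg}) gives $\cV'\le-\theta\cV+C(\|f\|+|\beta|)^2$, and (\ref{decay}) follows.

For a general path we freeze the steady state on successive intervals. Each $\bar X_*\in\Gamma$ has a threshold $\epsilon_*$ for which the preceding argument works. Surround $\bar X_*$ by a ball on which $\bar U$, $\bar U_x$ and $M_0$ vary by a total of at most $\epsilon_*/2$. Finitely many of these balls cover $\Gamma$. Take the worst of their constants $C,\theta$, and fix $T_*$ with $Ce^{-\theta T_*}\le1/2$. If $\epsilon$ is small, then on each interval of length $T_*$, (\ref{close}) holds with threshold $\epsilon_*$ for one of the centers. The estimate for a constant path applies on each such interval, and summing a geometric series gives (\ref{decay}). \eop

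\section{The quasilinear system}

By a \emph{solution} of (\ref{main}) on $[0,T]$ we mean an element of $\bigcap_{j=0}^2C^j([0,T];\cH_{2-j})$ that satisfies the equations. Its component $U$ is of class $C^1$ up to the boundary. Given $X^I=(U^I,z^I)\in\cH_2$, the equations prescribe the initial velocity
\[
X_1^I=\big(V^I,\ \cC X^I+\beta_2(0)\big),\qquad V^I=B(x,U^I)\big(G(x,U^I)-U^I_x\big).
\]
The data are \emph{compatible} if $\cB X^I=\beta_1(0)$ and $\cB X_1^I=\beta_1'(0)$. We need local existence in this class.

\begin{lemma}\label{local}
Let $\beta\in C^2$ and $X^I\in\cH_2$ be compatible. Then (\ref{main}) has a solution on some interval $[0,T]$, and it is unique among $C^1$ solutions. The time $T$ depends only on bounds for $\|X^I\|_2$ and $\|\beta\|_{C^2}$, and on a compact subcritical set containing the graph of $U^I$.

Moreover, $X_t=(V,z')$ and $X_{tt}=(W,z'')$ are weak solutions of (\ref{lin}) with $M=G_U(x,U)$. The data are $(0,\beta')$ for $X_t$ and $(f,\beta'')$ for $X_{tt}$, where
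\begin{equation}\label{f2}
f=G_{UU}(V,V)-(J_UW)V-(J_UV)W-J_{UU}(V,V)V .
\end{equation}
\end{lemma}

\paragraph{Proof.}
Let $\mathcal X$ be the set of $\tilde V\in H^1((0,1)\times(0,T))$ with $\tilde V(\cdot,0)=V^I$ and $\tn{\tilde V_t}+\tn{\tilde V_x}\le R_0$. By weak compactness it is complete for the metric $\tn\cdot$. Assume that $T^{1/2}R_0\le1$, and put $\tilde U=U^I+\int_0^t\tilde V$. Then
\[
|\tilde V-V^I|\le1,\qquad|\tilde U_x-U_x^I|\le1 .
\]
So $\tilde U$ has a Lipschitz bound independent of $R_0$, and it stays in a fixed compact subcritical set if $T$ is small. Solve
\[
J(x,\tilde U)V_t+V_x=\tilde f:=G_U(x,\tilde U)\tilde V-\big(J_U(x,\tilde U)\tilde V\big)\tilde V
\]
with boundary data $\beta'$ and initial value $X_1^I$.

We have $|\tilde f|\le C$ and $|\tilde f_t|\le C(1+|\tilde V_t|)$, so the $L^2$ norm of $\tilde f_t$ over the rectangle is bounded independently of $R_0$. By Lemma \ref{wp} and the equation, $\tn{V_t}+\tn{V_x}\le C_0$ with $C_0$ independent of $R_0$. Take $R_0=C_0$. The same bound holds when $\tilde U$ and $\tilde f$ are frozen at $t=0$, so $\mathcal X$ is not empty, and $\tilde V\mapsto V$ maps it into itself.

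For two elements of $\mathcal X$ we have $|\tilde U^1-\tilde U^2|\le T^{1/2}\tn{\tilde V^1-\tilde V^2}$. Estimate (\ref{est}) for the difference of their images gives
\[
\tn{V^1-V^2}\le CT^{1/2}\tn{\tilde V^1-\tilde V^2}.
\]
There is thus a fixed point for small $T$. Integrating it in time and using compatibility, we get a solution of (\ref{main}). Its regularity and the equation for $X_{tt}$ follow from the last part of Lemma \ref{wp} and from $U_x=G-JV$.

If $U$ and $\tilde U$ are two $C^1$ solutions, $w=U-\tilde U$ satisfies
\begin{equation}\label{diff}
J(x,U)w_t+w_x=G(x,U)-G(x,\tilde U)-\big(J(x,U)-J(x,\tilde U)\big)\tilde U_t .
\end{equation}
This has the form (\ref{lin}) with $f=0$, so uniqueness follows from Lemma \ref{wp}. \eop

We can now prove the main result.

\begin{theorem}\label{global}
Let $\Gamma\subset\cH_2$ be a compact set of steady states satisfying (H1) and (H2). There are $\nu_0,\theta,C>0$ such that the following holds for $\nu\le\nu_0$. Let $\bar X(t)$, $t\ge0$, be a path in $\Gamma$ with Lipschitz constant at most $\nu$ in $\cH_2$, and let $\bar\beta(t)$ be the data of $\bar X(t)$. Suppose that $X^I\in\cH_2$ and $\beta\in C^2[0,\infty)$ are compatible, and that
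\begin{equation}\label{hyp}
\|X^I-\bar X(0)\|_2\le\nu,\qquad|\beta-\bar\beta|+|\beta'|+|\beta''|\le\nu\quad\text{for all }t\ge0 .
\end{equation}
\begin{itemize}
\item[(a)] Problem (\ref{main}) has a unique solution on $0\le t<\infty$, and
\begin{equation}\label{bound}
\|X(t)-\bar X(t)\|_2+\|X_t(t)\|_1+\|X_{tt}(t)\|\le C\nu .
\end{equation}
\item[(b)] If $\tilde X$ is the solution for other compatible data $\tilde X^I,\tilde\beta$ satisfying (\ref{hyp}), then
\[
\|X(t)-\tilde X(t)\|\le Ce^{-\theta t}\|X^I-\tilde X^I\|+C\sup_{[0,t]}|\beta-\tilde\beta| .
\]
\item[(c)] If $\beta$ and $\bar X$ have period $T$, there is a solution $X^*$ of period $T$ that satisfies (\ref{bound}). It does not depend on $X^I$, and $X(t)-X^*(t)\to0$ exponentially in $C^1[0,1]\times\R^d$.
\end{itemize}
\end{theorem}

\paragraph{Proof.}
Let $Z(t)$ be the left side of (\ref{bound}). It is continuous on the interval of existence, and the equations at $t=0$ give $Z(0)\le C\nu$. Let $Z_*$ be its maximum on an interval $[0,t_1]$. We claim that there are $Z_0,C_1>0$, independent of $t_1$, such that
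\begin{equation}\label{boot}
Z_*\le Z_0\quad\text{implies}\quad Z_*\le C_1(\nu+Z_*^2).
\end{equation}

If $Z_0$ is small, Sobolev's inequality gives (\ref{close}) with $M=G_U(x,U)$. The function (\ref{f2}) satisfies $\|f\|\le CZ_*^2$. Applying Theorem \ref{robust} to $X_t$ and $X_{tt}$, we find
\[
\|X_t\|+\|X_{tt}\|\le C(\nu+Z_*^2).
\]
Since $V_x=G_UV-(J_UV)V-JW$, the same bound holds for $\|X_t\|_1$.

To recover $X$ from its time derivative, freeze $t$ and let $E=X-\bar X(t)$. With $\cS$ formed at $\bar X(t)$,
\[
\cS E=\big(JU_t+O(|U-\bar U|^2),\ z'-\beta_2+\bar\beta_2\big),\qquad\cB E=\beta_1-\bar\beta_1 .
\]
By (H1) at $\lambda=0$ we have $\|E\|_1\le C(\|\cS E\|+|\cB E|)$. The constant is uniform on $\Gamma$, because the square matrix obtained by variation of constants is invertible and depends continuously on the steady state. Thus $\|E\|_1\le C(\nu+Z_*^2)$. The identity
\[
(U-\bar U)_x=G(x,U)-G(x,\bar U)-JU_t
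\]
then gives the same bound for $\|E\|_2$. This proves (\ref{boot}).

For small $\nu_0$, continuity and (\ref{boot}) show that $Z\le C\nu$ as long as the solution exists. A solution satisfies the compatibility conditions at every time. Lemma \ref{local} therefore continues it by steps of a fixed length, which proves (a).

By (\ref{bound}), equation (\ref{diff}) has the form (\ref{lin}) with $f=0$ and $M=M_0+O(\nu)$. So (b) follows from Theorem \ref{robust}. This argument uses only the bound (\ref{bound}) for the two solutions.

In case (c), apply it to $X(t)$ and $X(t+T)$ to get $\|X(t+T)-X(t)\|\le Ce^{-\theta t}$. Hence $X(t+jT)$ converges in $\cH_0$ to a periodic function $X^*$, and $\|X-X^*\|\le Ce^{-\theta t}$. The inequality $\|w\|_{C^1}\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4}$ gives exponential convergence in $C^1[0,1]$, and the equations give the convergence of the time derivatives. So $X^*$ is a $C^1$ solution with compatible values in $\cH_2$. By Lemma \ref{local} it is a solution in our sense, and (\ref{bound}) passes to the limit. By (b), $X^*$ does not depend on $X^I$. \eop

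\paragraph{\emph{Remark:}}
Compatible initial data within $O(\nu)$ of $\bar X(0)$ always exist. By (\ref{lop}), one can meet the two conditions by adjusting first the end values and then the end slopes of $U^I$.

\begin{proposition}\label{nec}
If (a) and (b) of Theorem \ref{global} hold for $\Gamma=\{\bar X\}$, then $\bar X$ satisfies (H1). Thus, under (H2), condition (H1) is necessary and sufficient.
\end{proposition}

\paragraph{Proof.}
Let $L\Phi=\lambda\Phi$ with $\Phi\ne0$, and take $\beta=\bar\beta$. The initial value $\bar X+\nu\re\Phi$ satisfies the first compatibility condition, and its initial velocity is $\nu\re(\lambda\Phi)+O(\nu^2)$. We make it compatible by adding a function that vanishes at the ends and is $O(\nu^2)$ in $H^2$.

By (a), $X-\bar X$ solves the linearized problem with a source of size $O(\nu^2)$. By Lemma \ref{wp}, $(X(t)-\bar X)/\nu\to\re(e^{\lambda t}\Phi)$ as $\nu\to0$. By (b), this limit decays exponentially. The same is true with $i\Phi$ in place of $\Phi$, so $\re\lambda<0$. \eop

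\section{The blood flow model}

We now verify (H1) and (H2) for (\ref{blood}). Assume that each $A_i$ is smooth, with $A_i>0$ and $\partial A_i/\partial P>0$, for $P$ in an open interval $I_0$. Assume also that the network is connected and has at least one pressure or windkessel end. We often omit the index $i$. Put
\[
v=\frac QA,\qquad\kappa=\Big(\frac A{\rho A_P}\Big)^{1/2},\qquad R=\frac{8\pi\mu}{A^2}.
\]
Then $a=\rho\kappa^2/A$, $\lambda^R=v+\kappa$ and $\lambda^L=v-\kappa$. The subcritical region is $|v|<\kappa$.

The momentum equation is equivalent to $\rho v_t+(P+\rho v^2/2)_x=-RQ$. At a steady state, the linearized system is therefore
\begin{equation}\label{bl}
A_Pp_t+q_x=0,\qquad\frac\rho A(q-vA_Pp)_t+\hh_x=-R(q-2vA_Pp),
\end{equation}
where $\hh=(1-v^2/\kappa^2)p+\rho vq/A$. From the definitions of $r$ and $s$,
\[
q=\frac{(\kappa+v)r+(\kappa-v)s}{2a\kappa},\qquad\hh=\frac{(\kappa+v)r-(\kappa-v)s}{2\kappa^2}.
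\]
Consequently, for any positive $\varphi_i(x)$, the weights
\begin{equation}\label{wts}
\omega^R=\varphi\frac{(\kappa+v)^2}{4a\kappa^3},\qquad\omega^L=\varphi\frac{(\kappa-v)^2}{4a\kappa^3}
\end{equation}
give $w^TS_0w=\sum\varphi q\hh$. The choice of $\varphi$ in the next lemma adapts the one used for a single channel in \cite{BC17}; see also \cite{HS}.

\begin{lemma}\label{crit}
Let $\varphi_i>0$ solve $\varphi'=-2RvA\varphi/\big(\rho(\kappa^2-v^2)\big)$ along a steady state. Suppose that $\re\sum[\varphi\bar q\hh]\ge0$ for all complex end values that satisfy the homogeneous junction, pressure and flow conditions and have $\re(p\bar q)\ge0$ at the windkessel ends. Then (H1) and (H2) hold.
\end{lemma}

\paragraph{Proof.}
The matrix $N$ is characterized by $(w^TS_0w)_x=w^TNw$ for all solutions of $w_x=M_0w$. These are the stationary solutions of (\ref{bl}). Using $A_Pp=(A\hh/\rho-vq)/(\kappa^2-v^2)$ and the equation for $\varphi$, we find
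\[
w^TNw=-\sum\varphi R\,\frac{\kappa^2+v^2}{\kappa^2-v^2}\,q^2 .
\]
The coefficients of $r^2$ and $s^2$ are negative. If $z=0$, then $p=\eta_iq$ at the windkessel ends. Hence (H2) holds.

Let $X$ be an eigenfunction with $\re\lambda\ge0$. At a windkessel end,
\[
p=\frac{\eta_i\lambda+\varepsilon_i}{\lambda+\delta_i}\,q,
\]
and this quotient has positive real part. By (\ref{Q}),
\[
0\le2\re\lambda\int\bar w^TS_0J_0w\le-c\|q\|^2,
\]
so $q=0$. If $\lambda\ne0$, the first equation of (\ref{bl}) gives $p=0$. If $\lambda=0$, then $w_x=M_0w$, so on each vessel $p$ vanishes either everywhere or nowhere. It vanishes at a pressure or windkessel end and is continuous at junctions. Thus $p=0$, and $X=0$ in both cases. \eop

The first application needs no assumption on the loops of the network, the tapering of the vessels, or the size of the viscosity.

\begin{corollary}\label{rest}
Let $I\subset I_0$ be any compact interval. There is $\nu_0>0$ such that the following holds for $\nu\le\nu_0$. Let $\bar P:[0,\infty)\to I$ have Lipschitz constant at most $\nu$. Suppose that the boundary functions are $C^2$, that their first and second derivatives are bounded by $\nu$, and that
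\[
|P_i^B-\bar P|,\quad|Q_i^B|,\quad|W_i^B-\delta_i\bar P|,\quad\|P_i^I-\bar P(0)\|_{H^2},\quad\|Q_i^I\|_{H^2}\ \le\ \nu .
\]
If the data are compatible, then (\ref{blood}) has a unique global solution, and (a)--(c) of Theorem \ref{global} hold.
\end{corollary}

\paragraph{Proof.}
Let $\Gamma$ consist of the states $P_i\equiv\bar P\in I$, $Q_i\equiv0$. For these, $\hh=p$ and we may take $\varphi_i=1$. The junctions, pressure ends and flow ends contribute zero to $\re\sum[p\bar q]$, and the windkessel ends contribute nonnegative terms. Apply Lemma \ref{crit} and Theorem \ref{global}. \eop

\paragraph{\emph{Remark:}}
The nonlocal term in Theorem \ref{lyap} cannot be dispensed with. Consider one vessel at rest with two pressure ends, and let $\chi=\kappa^2(\omega^R-\omega^L)$ for arbitrary weights. For $w=(p,0)$ we have $w^TNw=\chi'p^2$. So a negative definite $N$, as required in \cite[Theorem 6.6]{BC}, forces $\chi'<0$. On the other hand, $[w^TS_0w]\ge0$ for all end values with $p=0$ forces $\chi(0)\le0\le\chi(1)$.

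\medskip
The second application allows the pressures at different ends to be far apart.

\begin{corollary}\label{visc}
Suppose that all external ends are pressure ends, and let $\mu_i=\hat\mu_i/\epsilon$ with fixed $\hat\mu_i>0$. Let $I\subset I_0$ be any compact interval. If $\epsilon$ is small enough, then for every choice of end pressures in $I$ there is a steady state, depending smoothly on them, that satisfies (H1) and (H2). Hence, for such an $\epsilon$, Theorem \ref{global} applies to all boundary pressures with values in $I$ whose first and second derivatives are small enough.
\end{corollary}

\paragraph{Proof.}
Put $Q=\epsilon\hat Q$ and $\hat R=\epsilon R$. The steady equations are smooth in $\epsilon$, and at $\epsilon=0$ they reduce to $\hat Q_x=0$, $P_x=-\hat R\hat Q$. By shooting, this limit problem determines $\hat Q$ on each vessel as a smooth function of $P(0)$ and $P(1)$. This function has the sign of $P(0)-P(1)$, and its partial derivatives are positive and negative, respectively.

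Consider the net outflows at the junctions as functions of the junction pressures. Their Jacobian is irreducible and has nonpositive entries off the diagonal. Its column sums are nonnegative and not all zero. Thus it has an inverse with positive entries. By the sign of $\hat Q$, any solution lies between the least and the greatest end pressure. Continuation from equal end pressures therefore gives a unique solution, smooth in the data. The implicit function theorem extends it to small $\epsilon$, uniformly for data in $I$. For these states $v,v_x=O(\epsilon)$, $P_x=O(1)$, and $R$ is comparable to $1/\epsilon$.

Use the weights (\ref{wts}), with $\varphi$ replaced by $1+\Lambda\epsilon(2x-1)$ in $\omega^R$ and by $1-\Lambda\epsilon(2x-1)$ in $\omega^L$. If $\cB X=0$, then $\sum[p\bar q]=0$, so
\begin{equation}\label{smallflux}
\sum[\bar q\hh]=O(\epsilon|\gamma w|^2).
\end{equation}
We can thus fix $\Lambda$ so that $[w^TS_0w]\ge\epsilon|\gamma w|^2$ when $\cB X=0$. Stationary solutions of (\ref{bl}) have $q_x=0$ and $p_x=O(|p|+|q|/\epsilon)$. Hence
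\[
w^TNw\le-\frac c\epsilon|q|^2+C|w||q|+C\epsilon|w|^2\le-\frac c{2\epsilon}|q|^2+C'\epsilon|p|^2 .
\]
On the eigenvectors of $B_i$, $|p|$ and $|q|$ are comparable. So (H2) holds for small $\epsilon$.

Suppose that (H1) fails for a sequence of these states with $\epsilon\to0$, and take eigenfunctions with $\re\lambda\ge0$. The last two inequalities and (\ref{Q}) give $\|q\|\le C\epsilon\|p\|$ and $|\gamma w|\le C\|p\|$. Normalize $\|p\|=1$. The second equation of (\ref{bl}) gives $\|\hh_x\|\le C(1+\epsilon|\lambda|)$. Multiply the first by $\bar\hh$, integrate by parts, and use (\ref{smallflux}). This yields $|\lambda|\le C\epsilon(1+\epsilon|\lambda|)$, so $\lambda=O(\epsilon)$.

It follows that $p$ and $q/\epsilon$ are bounded in $H^1$. Along a subsequence, the end pressures converge, $\lambda/\epsilon\to\hat\lambda$, and $(p,q/\epsilon)$ converges uniformly. The limit $(p,\hat q)$ satisfies the homogeneous boundary conditions, $\|p\|=1$, and
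\[
\hat\lambda A_Pp+\hat q_x=0,\qquad p_x=-\hat R\big(\hat q-2\hat QA_Pp/A\big).
\]

We exclude this by a relative entropy argument (compare \cite{MMP}). Let $(p_*,q_*)$ be the derivative of the limit steady state when all end pressures are raised at unit rate. It solves the same equations with $\hat\lambda=0$, and it satisfies the junction conditions. By the property of the Jacobian, $p_*>0$ at the junctions. As $q_*$ is constant on each vessel, $p_*$ times an integrating factor is monotone there. So $p_*>0$ everywhere.

The function $\psi=p/p_*$ is continuous at junctions and zero at the external ends, and $\hat q=q_*\psi-p_*\psi_x/\hat R$. Multiplying the first equation by $\bar\psi$, we obtain
\[
\re\hat\lambda\sum\int A_Pp_*|\psi|^2+\sum\int\frac{p_*}{\hat R}|\psi_x|^2=\frac12\sum\big[q_*|\psi|^2\big]=0 .
\]
Hence $\psi=0$, which contradicts $\|p\|=1$. \eop

The third application concerns fast flows. For a single vessel its junction hypothesis is empty, and the velocity may be arbitrarily close to the wave speed.

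\begin{corollary}\label{tree}
Suppose that the network has no loops, that each junction has exactly one outgoing vessel, and that all sources are flow ends. Consider a subcritical steady state with all $Q_i>0$, and put $g=A(1-v^2/\kappa^2)/(\rho v)$. If $\sum g_{\rm in}\le g_{\rm out}$ at each junction, then (H1) and (H2) hold.
\end{corollary}

\paragraph{Proof.}
We have $\varphi\bar q\hh=\varphi(1-v^2/\kappa^2)(p\bar q+|q|^2/g)$. Each $\varphi_i$ in Lemma \ref{crit} contains a free positive factor. As there are no loops, we can choose these factors so that $\varphi(1-v^2/\kappa^2)$ is continuous at the junctions. A junction then contributes a positive multiple of
\[
\sum\frac{|q_{\rm in}|^2}{g_{\rm in}}-\frac{\big|\sum q_{\rm in}\big|^2}{g_{\rm out}},
\]
which is nonnegative by the Cauchy--Schwarz inequality. The sources contribute zero, and the terminal contributes a nonnegative term. \eop

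\paragraph{\emph{Remark:}}
Some restriction on the flow is needed. Take one untapered vessel with a pressure source and a flow terminal. For $\mu=0$ and a constant state with $0<v<\kappa$, the boundary conditions are $r=s$ at $x=0$ and $(\kappa+v)r+(\kappa-v)s=0$ at $x=1$. The eigenvalues are the roots of
\[
\exp\Big(\frac{2\kappa\lambda}{\kappa^2-v^2}\Big)=-\frac{\kappa+v}{\kappa-v},
\]
and have positive real part. By Hurwitz's theorem, the steady state with the same values at $x=0$ still has such an eigenvalue for small $\mu>0$. By Proposition \ref{nec}, (a) and (b) of Theorem \ref{global} cannot both hold for it. Since $v/\kappa$ may be arbitrarily small, $\nu_0$ in Corollary \ref{rest} must depend on the viscosity.

\section{A finite-difference scheme}

We return to the general system (\ref{main}). Let $h=1/\ell$, $k=\sigma h$, $x_j=jh$ and $t_m=mk$. Write $D_t$ for the forward difference quotient in time, and $D_\pm$ for the forward and backward quotients in space. Let $\Pi^R$ and $\Pi^L$ be the spectral projections of $B$ for its positive and negative eigenvalues. The approximation $\mathsf X^m=(\mathsf U^m,\mathsf z^m)$ starts from the nodal values of $X^I$ and is defined by
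\begin{equation}\label{scheme}
\begin{aligned}
&\Pi^R\big(JD_t\mathsf U_j^m+D_-\mathsf U_j^m-G\big)=0,\qquad 1\le j\le\ell,\\
&\Pi^L\big(JD_t\mathsf U_j^m+D_+\mathsf U_j^m-G\big)=0,\qquad 0\le j\le\ell-1,\\
&\cB\mathsf X^{m+1}=\beta_1(t_{m+1}),\qquad D_t\mathsf z^m=\cC\big(\mathsf X^m+\vartheta kD_t\mathsf X^m\big)+\beta_2(t_m+\vartheta k).
\end{aligned}
\end{equation}
The coefficients are evaluated at $(x_j,\mathsf U_j^m)$, and $\vartheta\in[0,1]$ is fixed. For $\vartheta=1/2$ this is the scheme of \cite{R02}, with $\lambda^R$ in place of the misprinted $\lambda^L$ inside the second bracket of its equation (4.2). For $\vartheta=0$ it is the simpler variant whose convergence is left open in that paper.

\begin{theorem}\label{fd}
Let $\Gamma$ be as in Theorem \ref{global}, and suppose that $\sigma|\lambda_i^R|<1$ and $\sigma|\lambda_i^L|<1$ on $[0,1]$ for all states in $\Gamma$. There are $\nu_1,h_0,C>0$ such that, if the hypotheses of that theorem hold with $\nu\le\nu_1$ and if $h\le h_0$, then the scheme is defined for all $m\ge0$ and
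\[
\sup_{m\ge0}\Big(h\sum_j|\mathsf U_j^m-U(x_j,t_m)|^2\Big)^{1/2}\le Ch,\qquad
\sup_{m\ge0,\,j}|\mathsf U_j^m-U(x_j,t_m)|\le Ch^{1/2}.
\]
\end{theorem}

\paragraph{Proof.}
Let $e^m$ be the piecewise linear function with nodal values $e_j^m=\mathsf U_j^m-U(x_j,t_m)$. Put $\zeta^m=\mathsf z^m-z(t_m)$ and $E^m=(e^m,\zeta^m)$. Then $E^0=0$ and $\cB E^m=0$. We omit the index $m$ and write
\[
\cD=h^{1/2}\|e_x\|,\qquad\Theta=\|E\|+|\gamma e|+\cD .
\]
The norm $\|e\|$ is equivalent to the discrete $L^2$ norm, and $h\|e_x\|+h^{1/2}\max|e|\le C\|e\|$. So it suffices to prove $\|E^m\|\le Ch$.

We estimate one step under the assumption
\begin{equation}\label{ind}
\|E\|\le h^{7/8},\qquad\text{so that}\qquad\max|e|\le Ch^{3/8}.
\end{equation}
We work on a time interval where $\|X-\bar X_*\|_2+\|X_t\|_1\le\epsilon$ for one fixed $\bar X_*\in\Gamma$. The objects $M_0,S_0,\cS,\cJ,\cQ,K$ belong to this state.

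We first derive equations for the error. Let $\tau_j^R$ and $\tau_j^L$ be the values of $JD_tU+D_-U-G$ and $JD_tU+D_+U-G$ on the exact solution. Let $\tau^0$ be its residual in the last equation of (\ref{scheme}). For $\psi\in H^1$ we have
\[
h\sum_j|\psi(x_j)|^2\le C\big(\|\psi\|^2+h^2\|\psi_x\|^2\big).
\]
Apply this to $\psi=D_tU-U_t$, and estimate $D_\pm U-U_x$ by $U_{xx}$. By (\ref{bound}), $\tau^R$ and $\tau^L$ are $O(h)$ in the discrete $L^2$ norm, and $\tau^0=O(h)$, uniformly in $m$. Subtraction gives
\begin{equation}\label{err}
\Pi^R\big(JD_te_j+D_-e_j-M_0(x_j)e_j+\tau_j^R\big)=O\big((\epsilon+h^{3/8})|e_j|\big),
\end{equation}
where $\Pi^R$ and $J$ are evaluated at $(x_j,\mathsf U_j)$. There is a similar equation with $\Pi^L$ and $D_+$, and
\[
D_t\zeta=\cC(E+\vartheta kD_tE)-\tau^0,\qquad\cB D_tE=0 .
\]
These equations give $D_te_j$ at the interior nodes, and its outgoing components at the ends. By (\ref{lop}), what remains is a linear system for $D_t\zeta$ with matrix $I+O(k)$. Thus the step is well defined, and
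\begin{equation}\label{dt}
\|D_te\|\le C\big(\|e_x\|+\|E\|+h\big),\qquad\|E^{m+1}\|\le C\big(\|E\|+h^2\big).
\end{equation}

We next put the error equations in the form used in Section 2. From now on $\Pi^R,\Pi^L,J,B,S$ are evaluated at $(x,U(x,t_m))$. On the cell $x_{j-1}<x<x_j$ define
\begin{equation}\label{cell}
w=\Pi^Re_j+\Pi^Le_{j-1}=e+(x_j-x)\Pi^Re_x-(x-x_{j-1})\Pi^Le_x ,
\end{equation}
and let
\[
Y=(y,\xi)=\big(Jw,\ \zeta-\vartheta k\,\cC E\big).
\]
Up to $O(h\|e\|)$, the norm $\|w\|$ controls the discrete norm of all characteristic components of the $e_j$ except the incoming ones at the ends. Those are controlled by (\ref{lop}). Also $\xi-\zeta=O(h^{1/2}\|E\|)$. Hence, for small $h$,
\begin{equation}\label{equiv}
c\|E\|\le\|Y\|\le C\|E\|,\qquad\|Y-\cJ E\|\le C(\epsilon+h^{1/2})\Theta .
\end{equation}
The first two inequalities do not use (\ref{ind}).

On the $j$-th cell, add (\ref{err}) at the node $j$ to its counterpart at the node $j-1$. Moving the coefficients to $(x,U(x,t_m))$ changes them by $O(h+\max|e|)$, and $D_t(J\Pi^R),D_t(J\Pi^L)=O(\epsilon)$. With (\ref{dt}), this gives
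\begin{equation}\label{fv}
\begin{gathered}
D_tY=\cS E+(g,-\tau^0),\\
\|g\|\le C\big((h+\max|e|)\|e_x\|+(\epsilon+h^{3/8})\|E\|+h\big).
\end{gathered}
\end{equation}

Let $\mathcal R$ denote any quantity bounded in absolute value by
\[
C(\epsilon+h^{1/8})\Theta^2+Ch\Theta+Ch^2 .
\]
From $\max|e|\le C(\|e\|^{1/2}\|e_x\|^{1/2}+\|e\|)$ and (\ref{ind}),
\[
\max|e|\,\|e_x\|\,\|E\|\le C\big(h^{-3/4}\|E\|^{3/2}\cD^{3/2}+h^{-1/2}\|E\|^2\cD\big)\le Ch^{1/8}\Theta^2 .
\]
Therefore
\begin{equation}\label{g}
\|g\|\|E\|=\mathcal R,\qquad h^{1/2}\|g\|\le C\big(h^{3/8}\Theta+h\big).
\end{equation}

Now put $\cV^m=\int y^TSBy+\langle KY,Y\rangle$. By (\ref{pos}) and (\ref{equiv}), it is comparable to $\|E^m\|^2$. Since $y^TSB=w^TS$ and $D_t(SB)=O(\epsilon)$,
\[
D_t\cV=2\int w^TSD_ty+k\int(D_ty)^TSB\,D_ty+2\langle D_tY,KY\rangle+k\langle KD_tY,D_tY\rangle+\mathcal R .
\]
Let $|S|=S\Pi^R-S\Pi^L$, which is positive definite. Insert $D_ty=M_0e-e_x+g$ and (\ref{cell}) in the first two terms. As $e_x$ is constant on each cell and $S$ is Lipschitz, (\ref{g}) gives
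\begin{align*}
2\int w^TSD_ty&=\cQ(E)-h\int e_x^T|S|e_x+\mathcal R,\\
k\int(D_ty)^TSB\,D_ty&=\sigma h\int e_x^TSBe_x+\mathcal R .
\end{align*}
For small $\epsilon$, the assumption on $\sigma$ makes $|S|-\sigma SB$ uniformly positive definite. So the two integrals on the right contribute at most $-c\cD^2$.

For the other two terms, use the boundedness of $K:\cH_0\to\cH_1$, together with (\ref{dual}) and (\ref{equiv})--(\ref{g}):
\begin{align*}
2\langle D_tY,KY\rangle&=2\langle\cS E,K\cJ E\rangle+\mathcal R,\\
k|\langle KD_tY,D_tY\rangle|&\le Ch\|D_tY\|\big(\Theta+\|g\|+h\big)\le C(\Theta+h)\big(h^{3/8}\Theta+h\big)=\mathcal R .
\end{align*}
Since $\cB E=0$, (\ref{neg}) now yields, for small $\epsilon$ and $h$,
\[
D_t\cV\le-c\Theta^2+\mathcal R\le-\theta\cV+Ch^2 .
\]

Thus, on the time interval considered and as long as (\ref{ind}) holds at the preceding steps,
\[
\|E^m\|\le Ce^{-\theta(t_m-t_{m_0})}\|E^{m_0}\|+Ch .
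\]
Cover $\Gamma$ by finitely many balls and choose $T_*$ as in the proof of Theorem \ref{robust}. For small $\nu_1$, (\ref{bound}) shows that one of the centers can serve as $\bar X_*$ on each interval of length $T_*+1$. Iteration from $E^0=0$ gives $\|E^m\|\le C_1h$, with $C_1$ independent of $m$ and $h$. For small $h$ this implies (\ref{ind}) at the step $m$, and the induction is complete. \eop

\section{Discussion}

The local solution of \cite{R02} extends to all time under (H1) and (H2). For the blood flow model, wall friction is enough to secure these conditions near rest, whatever the loops of the network and even if every end reflects perfectly. No diffusion term has to be added. Under the same conditions, the $L^2$ error of the difference scheme remains of first order over arbitrarily many periods.

We have assumed more than \cite{R02} in three respects. The coefficients are smooth and do not depend explicitly on time, the flow is subcritical along the whole vessel, and the data lie in $H^2$ and $C^2$ instead of $C^1$. For quasilinear systems of this kind, stability in $H^2$ does not in general imply stability in $C^1$ \cite{CN}.

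Several questions remain. We have shown that (H1) is necessary, but not that (H2) is. The threshold $\nu_0$ comes partly from compactness arguments and is not explicit. Finally, the theorem does not cover pulses that are both large and fast. For those, one would need to know when a given periodic solution of large amplitude is stable.

\end{document}
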